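\documentclass[11pt,a4paper]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newtheorem*{chernoff}{The Chernoff Bound}
\newtheorem*{glll}{The General Local Lemma}

\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\cf}{\chi_{\mathrm{CF}}}
\newcommand{\on}{\chi_{\mathrm{ON}}}
\newcommand{\cn}{\chi_{\mathrm{CN}}}
\newcommand{\fon}{f_{\mathrm{ON}}}
\newcommand{\fcn}{f_{\mathrm{CN}}}

\title{Conflict-free colouring and minimum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Suppose that all degrees of a graph lie between $\delta$ and $\Delta$. We ask how many colours are needed so that every neighbourhood contains some colour exactly once. We determine the worst case up to an absolute constant factor, for all $\delta<\Delta$. For closed neighbourhoods it is $\log\Delta\log(2\Delta/\delta)$. For open neighbourhoods there is an additional term $t\Delta^{1/t}$, where $t=\min\{\lceil\delta/2\rceil,\lceil\log\Delta\rceil\}$. This answers two questions of Bhyravarapu, Gupta, Kalyanasundaram and Mathew, one of them in the negative. We also obtain the sharp form of a bound of Pach and Tardos for hypergraphs with $m$ edges and given minimum edge size.
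\end{abstract}

\section{Introduction}\label{sec:intro}

Even, Lotker, Ron and Smorodinsky~\cite{ELRS03} introduced conflict-free colouring as a model of frequency assignment; see~\cite{Smo13} for a survey. A vertex colouring of a hypergraph $H$ is {\em conflict-free} if every edge contains some colour exactly once, and $\cf(H)$ is the least number of colours in such a colouring. Pach and Tardos~\cite{PaTa09} studied the case in which the edges are the neighbourhoods in a graph $G$ without isolated vertices. We write $\on(G)$ for the parameter given by the open neighbourhoods, and $\cn(G)$ for the one given by the closed neighbourhoods.

Two small examples show that the minimum degree matters. First, subdivide each edge of $K_{\Delta+1}$ once. This graph has minimum degree $2$ and it is bipartite, so $\cn\le2$. But any two original vertices form an open neighbourhood, so $\on\ge\Delta+1$. Second, take $n$ points and, for each triple of points, add a vertex adjacent to that triple. The minimum degree is now $3$, the maximum degree is $\Delta=\binom{n-1}{2}$, and $\on\ge n/2$, which has order only $\sqrt\Delta$. We will see that no graph of minimum degree $3$ needs more, apart from a constant factor.

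For integers $1\le\delta<\Delta$, let $\fon(\delta,\Delta)$ and $\fcn(\delta,\Delta)$ be the largest values of $\on(G)$ and $\cn(G)$ over the graphs $G$ whose degrees all lie between $\delta$ and $\Delta$. (By adding two cliques as components, one may insist that both extremes are attained.) Throughout, $\log$ is the natural logarithm, and implied constants are absolute unless some parameter is said to be fixed.

These functions were studied by Bhyravarapu, Gupta, Kalyanasundaram and Mathew~\cite{BGKM}. D\k{e}bski and Przyby\l{}o~\cite{DePr22} had shown that the order is $\log\Delta$ when $\delta$ is linear in $\Delta$. It is proved in~\cite{BGKM} that the order is $\log^2\Delta$ when $\delta=\Delta^{1-\varepsilon}$ for a small fixed $\varepsilon>0$, and that it is $O(\log^{1+\varepsilon}\Delta)$ when $\delta=c\Delta/\log^\varepsilon\Delta$. The same paper asks whether the last bound is tight for $\fcn$, and asks for the value of $\fon$ when $\delta=o(\log\Delta)$. Our main result covers the whole range.

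\begin{theorem}\label{thm:graphs}
Let $1\le\delta<\Delta$ and $t=\min\{\lceil\delta/2\rceil,\lceil\log\Delta\rceil\}$. Then
\begin{align*}
\fon(\delta,\Delta)&=\Theta\big(t\Delta^{1/t}+\log\Delta\,\log(2\Delta/\delta)\big),\\
\fcn(\delta,\Delta)&=\Theta\big(\log\Delta\,\log(2\Delta/\delta)\big).
\end{align*}
\end{theorem}

\noindent
The answers to the two questions can be read off as follows.

\begin{corollary}
Fix $c>0$ and $0<\varepsilon\le1$, and let $\Delta\to\infty$.
\begin{enumerate}
\item If $\delta=\lceil c\Delta/\log^\varepsilon\Delta\rceil$, then $\fcn(\delta,\Delta)$ and $\fon(\delta,\Delta)$ both have order $\log\Delta\log\log\Delta$. In particular they are $o(\log^{1+\varepsilon}\Delta)$.
\item If $\delta\le\log\Delta$, then $\fon(\delta,\Delta)$ has order $\delta\Delta^{1/\lceil\delta/2\rceil}+\log^2\Delta$.
\end{enumerate}
\end{corollary}

\noindent
The two terms in the second item change places at $\delta=(2+o(1))\log\Delta/\log\log\Delta$.

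The upper bounds come from the following statement about hypergraphs.

\begin{theorem}\label{thm:degree}
There is a constant $C$ with the following property. Let $H$ be a hypergraph of maximum degree at most $\Delta$, where $\Delta\ge2$, whose edge sizes all lie between $s$ and $R$. Then for every integer $t$ with $1\le t\le\lceil s/2\rceil$,
\[
\cf(H)\le C\big(t\Delta^{1/t}+\log(\Delta R)\log(2R/s)\big).
\]
\end{theorem}

The closest earlier result is that of Pach and Tardos~\cite[Theorem~1.2]{PaTa09}. If every edge has size at least $2t-1$ and meets at most $\Gamma$ other edges, they give $\cf(H)=O(t\Gamma^{1/t}\log\Gamma)$. For open neighbourhoods one has $\Gamma\le\Delta^2$, and hence the bound $O(t\Delta^{2/t}\log\Delta)$. (The consequence is quoted in~\cite{BGKM} as $O(\delta\Delta^{2/\delta}\log\Delta)$. By Theorem~\ref{thm:graphs}, even this is not tight when $\delta=o(\log\Delta)$.) For a hypergraph with $m$ edges, the Pach--Tardos bound is $O(tm^{1/t}\log m)$. Theorem~\ref{thm:degree} leads to the correct order here too.

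\begin{theorem}\label{thm:edges}
Let $m\ge3$, $s\ge1$ and $t=\min\{\lceil s/2\rceil,\lceil\log m\rceil\}$. The largest value of $\cf(H)$ over all hypergraphs $H$ with at most $m$ edges, each of size at least $s$, is
\[
\Theta\big(t\,m^{1/(t+1)}+\log^2m\big).
\]
\end{theorem}

\noindent
The case $s\le2$ is in~\cite{PaTa09}. For uniform hypergraphs, estimates of this shape up to logarithmic factors go back to Kostochka, Kumbhat and \L{}uczak~\cite{KKL12}.

We prove Theorems~\ref{thm:graphs}, \ref{thm:degree} and~\ref{thm:edges} in Section~\ref{sec:proof}. The lower bounds rest on two constructions, given in Section~\ref{sec:constructions}. The first accounts for the polynomial term.

\begin{proposition}\label{prop:groups}
For all integers $t\ge1$ and $q\ge2$, there is a $2t$-uniform hypergraph $H$ with at most $(6q)^{2t+2}$ edges, with all degrees between $2t$ and $(6q)^{2t}$, and with $\cf(H)\ge q^2t/2$.
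\end{proposition}

\noindent
The second accounts for the product of logarithms.

\begin{proposition}\label{prop:layers}
For all large enough $N$ and every integer $J$ with $1\le J\le\frac1{10}\log_2N$, there is a graph $G$ with all degrees between $2^{-J-2}N$ and $N$ such that $\on(G)$ and $\cn(G)$ both exceed $\frac1{48}J\log N$.
\end{proposition}

The difficulty in Theorem~\ref{thm:degree} is that short and long edges occur together. Short edges are well served by a uniform random colouring. Long edges need rare colours, with probabilities decreasing geometrically, as in~\cite{ABLP91,PaTa09}. But a long edge may meet $R\Delta$ short ones, and this is too much dependence for the Local Lemma if each vertex simply draws one colour. We let each vertex make a separate draw for each level of rarity. A long edge then depends only on draws that are nearly always blank, and the bad events of short edges that involve such a draw have small total probability. Independent selection variables are used in a similar way, to limit the dependence between different types of events in the General Local Lemma, by Dvo\v{r}\'ak, Esperet, Kang and Ozeki~\cite{DEKO21}.

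We have not tried to optimise the constants. We also leave open whether $\log(\Delta R)$ can be replaced by $\log\Delta$ in Theorem~\ref{thm:degree}. This only matters when $R$ is superpolynomial in $\Delta$, which does not happen in our applications.

\subsection{Probabilistic preliminaries}

We need two standard tools, for which see~\cite{AlSp16}.

\begin{chernoff}
If $X$ is a sum of independent indicator variables with mean $\mu$, and $0<\eta<1$, then $\Pr(|X-\mu|>\eta\mu)\le2\exp(-\eta^2\mu/3)$.
\end{chernoff}

\begin{glll}
Let $\mathcal E$ be a finite family of events, each determined by a specified subset of a collection of independent random variables. Write $A\sim B$ if $A\ne B$ and their subsets intersect. Suppose there are weights $x(A)\in[0,1)$ such that
\[
\Pr(A)\le x(A)\prod_{B\sim A}(1-x(B))\qquad\text{for all }A\in\mathcal E.
\]
Then with positive probability no event of $\mathcal E$ occurs.
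\end{glll}

\noindent
We will often use that $1-x\ge e^{-2x}$ for $0\le x\le1/2$.

\section{Definitions}\label{sec:definitions}

All graphs and hypergraphs are finite, graphs are simple, and edges of hypergraphs are nonempty. The {\em degree} of a vertex is the number of edges containing it. A colour is {\em unique} on a set if it appears there exactly once.

We pass between graphs and hypergraphs in two ways. The {\em neighbourhood hypergraph} of a graph $G$ has vertex set $V(G)$, and its edges are the open neighbourhoods in $G$. The {\em incidence graph} of a hypergraph $H$ is the bipartite graph in which each edge of $H$ is joined to the vertices it contains. The following is immediate.

\begin{observation}\label{obs:transfer}
If all degrees of $G$ lie between $\delta$ and $\Delta$, then its neighbourhood hypergraph has maximum degree at most $\Delta$ and edge sizes between $\delta$ and $\Delta$. If all degrees and edge sizes of $H$ lie between $\delta$ and $\Delta$, then so do the degrees of its incidence graph $G$, and $\on(G)\ge\cf(H)$.
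\end{observation}

We will quote four known facts.
\begin{enumerate}
\renewcommand{\labelenumi}{(F\arabic{enumi})}
\item Every graph $G$ without isolated vertices has $\cn(G)\le2\on(G)$~\cite{PaTa09}.
\item Every graph $G$ of maximum degree at most $\Delta$, where $\Delta\ge2$, has $\cn(G)=O(\log^2\Delta)$~\cite{BKM21}.
\item The line graph of $K_n$, which is $(2n-4)$-regular, has $\cn=\Omega(\log n)$~\cite{DePr22}.
\item For every large $m$ there is a hypergraph with at most $m$ edges such that, if $F_1,\dots,F_k$ are vertex sets and each edge meets some $F_i$ in exactly one vertex, then $k=\Omega(\log^2m)$~\cite{ABLP91}.
\end{enumerate}

\section{Constructions}\label{sec:constructions}

Here we prove Propositions~\ref{prop:groups} and~\ref{prop:layers}. The first is explicit.

\begin{proof}[Proof of Proposition~\ref{prop:groups}]
Let $a=(q+2)t$ and take disjoint sets $A_1,\dots,A_q$, each of size $a$. The edges of $H$ are all sets of $2t$ vertices that lie in $A_i\cup A_j$ for some $i\ne j$. Since
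\[
\binom{2a}{2t}\le\big(e(q+2)\big)^{2t}\le(6q)^{2t},
\]
there are at most $\binom q2(6q)^{2t}\le(6q)^{2t+2}$ edges. Each degree is at least $\binom{2a-1}{2t-1}\ge2t$ and at most
\[
(q-1)\binom{2a-1}{2t-1}=\frac{(q-1)t}{a}\binom{2a}{2t}\le(6q)^{2t}.
\]

Consider a conflict-free colouring of $H$. No set $A_i\cup A_j$ contains $t$ disjoint monochromatic pairs, because their union would be an edge with no unique colour. Remove from $A_i$ a maximal family of disjoint monochromatic pairs. At least $a-2(t-1)\ge qt$ vertices remain, and they have distinct colours. So we may choose a set $K_i$ of exactly $qt$ colours that appear on $A_i$. For $i\ne j$ we have $|K_i\cap K_j|\le t-1$, as each common colour gives a monochromatic pair in $A_i\cup A_j$. The number of colours is therefore at least
\[
\Big|\bigcup_iK_i\Big|\ge q^2t-\binom q2(t-1)\ge\frac{q^2t}2.\qedhere
\]
\end{proof}

The layered random graph in the next proof is due to Glebov, Szab\'o and Tardos~\cite{GST14}, and it was also used in~\cite{BGKM}. We let the number of layers vary independently of their size. As in~\cite{GST14}, the union bound is taken over small subsets of the colour classes.

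\begin{proof}[Proof of Proposition~\ref{prop:layers}]
Take disjoint sets $V_1,\dots,V_J$, each of size $N$. Give each $v\in V_i$ the weight $w(v)=2^{-i}$, and write $w(T)$ for the total weight of a set $T$. Form $G$ by joining each pair $u,v$ independently with probability $w(u)w(v)\le1/4$.

The total weight lies between $N/2$ and $N$, so each expected degree lies between $2^{-J}(N/2-1)\ge N^{9/10}/3$ and $N/2$. By the Chernoff Bound with $\eta=1/3$ and a union bound, all degrees lie between $2^{-J-2}N$ and $N$ with probability $1-o(1)$.

Let $k=\lfloor\frac1{48}J\log N\rfloor$ and $b=\lceil N^{1/4}\rceil$. A {\em sketch} is a tuple $(T_1,\dots,T_k)$ of disjoint vertex sets, each of size at most $b$. A vertex $u\notin\bigcup_cT_c$ {\em defeats} the sketch if the following holds for every $c$:
\begin{quote}
$u$ does not have exactly one neighbour in $T_c$, and if $|T_c|=b$ then $u$ has at least two neighbours in $T_c$.
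\end{quote}
We claim that, with probability $1-o(1)$, every sketch is defeated by some vertex.

Fix a sketch and a vertex $u\in V_i\setminus\bigcup_cT_c$. Let $\pi_c$ be the probability that the condition fails for $c$, and let $x=2^{-i}w(T_c)$ be the expected number of neighbours of $u$ in $T_c$. The probability of no neighbour there is at most $e^{-x}$. The probability of exactly one is at most
\[
\sum_{v\in T_c}w(u)w(v)\,e^{-x+1/4}\le\tfrac43xe^{-x}.
\]
If $|T_c|<b$, this gives $\pi_c\le\frac43xe^{-x}<\frac12$. If $|T_c|=b$, then $x\ge4^{-J}b\ge N^{1/20}\ge3$, and so $\pi_c\le(1+\frac43x)e^{-x}\le\frac53xe^{-x}<\frac12$. In both cases $1-\pi_c\ge\exp(-4g(x))$, where $g(x)=xe^{-x}$. The sets $T_c$ are disjoint, so $u$ defeats the sketch with probability at least
\[
\exp\Big(-4\sum_{c=1}^kg\big(2^{-i}w(T_c)\big)\Big).
\]

For every $W\ge0$ we have $\sum_{i=1}^Jg(2^{-i}W)\le3$. Indeed, the terms with argument at most $1$ sum to at most $2$, and the others sum to at most $\sum_{j\ge0}g(2^j)<1$. By averaging, there is an $i$, depending only on the sketch, for which $\sum_cg(2^{-i}w(T_c))\le3k/J$. For this $i$, each vertex of $V_i\setminus\bigcup_cT_c$ defeats the sketch with probability at least $\exp(-12k/J)\ge N^{-1/4}$. There are at least $N-kb\ge N/2$ such vertices, and their events are independent because they concern disjoint sets of pairs. Thus the sketch is undefeated with probability at most $\exp(-N^{3/4}/2)$. The number of sketches is at most $(JN+1)^{kb}=\exp(O(N^{1/4}\log^3N))$, and the claim follows.

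Fix a graph $G$ that satisfies the degree bounds and the claim, and consider any colouring with classes $S_1,\dots,S_k$. Choose $T_c\subseteq S_c$ of size $\min\{|S_c|,b\}$ for each $c$, and let $u$ defeat this sketch. If $|S_c|\ge b$, then at least two neighbours of $u$ have colour $c$. If $|S_c|<b$, then $S_c=T_c$, so $u$ does not have colour $c$ and does not have exactly one neighbour of colour $c$. Hence no colour is unique on the open or on the closed neighbourhood of $u$.
\end{proof}

\section{Proof of Theorem~\ref{thm:graphs}}\label{sec:proof}

We first show how Theorems~\ref{thm:graphs} and~\ref{thm:edges} follow from Theorem~\ref{thm:degree} and the two constructions.

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
Both functions lie between $1$ and $\Delta^2+1$, since a proper colouring of the square of a graph is conflict-free in both senses. So we may assume that $\Delta$ is large. Write $\Lambda=\log\Delta\log(2\Delta/\delta)$, and note that $\Lambda=\Omega(\log\Delta)$.

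The upper bound on $\fon$ follows from Observation~\ref{obs:transfer} and Theorem~\ref{thm:degree} with $s=\delta$ and $R=\Delta$. For $\fcn$, if $\delta\le\sqrt\Delta$ then $\Lambda=\Omega(\log^2\Delta)$ and we use (F2). If $\delta>\sqrt\Delta$, then $t=\lceil\log\Delta\rceil$ and so $t\Delta^{1/t}=O(\Lambda)$. We then use (F1) and the bound on $\fon$.

Next we show that both functions are $\Omega(\Lambda)$. If $\delta\le\Delta/8$, apply Proposition~\ref{prop:layers} with $N=\Delta$ and
\[
J=\min\big\{\lfloor\log_2(\Delta/\delta)\rfloor-2,\ \lfloor\tfrac1{10}\log_2\Delta\rfloor\big\}.
\]
Then $J\ge1$, $2^{-J-2}\Delta\ge\delta$ and $J=\Omega(\log(2\Delta/\delta))$, as required. If $\delta>\Delta/8$, then $\Lambda=O(\log\Delta)$. We choose $n$ with $2n-4\in\{\Delta-1,\Delta\}$ and use (F3) and (F1).

It remains to show that $\fon(\delta,\Delta)=\Omega(t\Delta^{1/t})$. If $\Delta^{1/t}<144$, then $t\Delta^{1/t}=O(\Lambda)$ and we are done. Otherwise $t<\log\Delta$, so $t=\lceil\delta/2\rceil$. Apply Proposition~\ref{prop:groups} with $q=\lfloor\Delta^{1/(2t)}/6\rfloor\ge2$. All degrees and edge sizes of the resulting hypergraph lie between $2t\ge\delta$ and $(6q)^{2t}\le\Delta$. Observation~\ref{obs:transfer} gives $\fon(\delta,\Delta)\ge q^2t/2\ge t\Delta^{1/t}/288$.
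\end{proof}

In the next proof, vertices of high degree receive private colours, as in~\cite{KRS}.

\begin{proof}[Proof of Theorem~\ref{thm:edges}]
Let $H$ have at most $m$ edges, each of size at least $s\ge2t-1$, and let $D=\lceil m^{t/(t+1)}\rceil$. While some vertex lies in at least $D$ of the remaining edges, give it a colour that will not be used again, and discard all edges containing it. This uses at most $m/D\le m^{1/(t+1)}$ colours, and every discarded edge has a unique colour. The edges that remain contain no coloured vertex.

Mark $2t-1$ vertices in each remaining edge, and let $W$ be the set of marked vertices. The intersections of the remaining edges with $W$ form a hypergraph of maximum degree at most $D$, with edge sizes between $2t-1$ and $2tm$. By Theorem~\ref{thm:degree}, it has a conflict-free colouring with $O(tm^{1/(t+1)}+\log^2m)$ new colours. One more colour for all other vertices completes a conflict-free colouring of $H$.

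For the lower bound we may assume that $m$ is large. Take the hypergraph in (F4) and replace each vertex by $s$ copies, in every edge that contains it. Given a conflict-free colouring of the result, let $F_c$ be the set of original vertices that have a copy of colour $c$. If $c$ is unique on an enlarged edge, then the original edge meets $F_c$ in exactly one vertex. So $\Omega(\log^2m)$ colours are needed. This suffices if $m^{1/(t+1)}<144$. Otherwise $t=\lceil s/2\rceil$, and Proposition~\ref{prop:groups} with $q=\lfloor m^{1/(2t+2)}/6\rfloor\ge2$ gives a hypergraph that needs at least $tm^{1/(t+1)}/288$ colours.
\end{proof}

For Theorem~\ref{thm:degree} we use a weighted form of the usual estimate for the probability that a set has no unique colour.

\begin{lemma}\label{lem:repeats}
Let $P$ be a finite set of colours with weights $p(\gamma)\in[0,\rho]$ whose sum is at most $2$. Let $f$ be a set of $a$ vertices, let $v\in f$, and let $Q\subseteq P$ have total weight $p(Q)$. Then
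\[
\sum_\varphi\prod_{z\in f}p(\varphi(z))\le p(Q)\,(16a\rho)^{\lceil a/2\rceil},
\]
where the sum is over all maps $\varphi:f\to P$ with $\varphi(v)\in Q$ that have no unique colour.
\end{lemma}

\begin{proof}
Order $f$ with $v$ first, and call a vertex a {\em repeat} if it has the colour of an earlier vertex. A map with no unique colour uses at most $a/2$ colours, so it has at least $u=\lceil a/2\rceil$ repeats, none of which is $v$. There are at most $2^a$ ways to designate $u$ vertices other than $v$ as repeats. Given these, sum over the colours one vertex at a time, starting from the last. Each designated vertex contributes a factor of at most $a\rho$, the vertex $v$ contributes $p(Q)$, and every other vertex contributes at most $2$. The total is at most $p(Q)4^a(a\rho)^u\le p(Q)(16a\rho)^u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Set
\[
L=\lceil10^5\log(1300\Delta R)\rceil,\qquad h=L+\lceil100t\Delta^{1/t}\rceil,\qquad J=\lfloor\log_2(2R/s)\rfloor,
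\]
and let $s_0=\max\{s,h\}$. Call an edge {\em short} if its size is less than $h$, and {\em long} otherwise. A long edge $f$ has size between $s_0$ and $R$. Its {\em level} is the integer $j\in\{1,\dots,J\}$ with $2^{j-1}s_0\le|f|<2^js_0$.

Take disjoint palettes $P_0,P_1,\dots,P_J$ with $|P_0|=1000h$ and $|P_j|=L$ for $j\ge1$. There are $1000h+JL$ colours in all, which is within the required bound. Put $q_0=1$, and for $j\ge1$ put
\[
q_j=\frac{L}{1000\cdot2^js_0}.
\]
Give each colour $\gamma\in P_j$ the weight $p(\gamma)=q_j/|P_j|$. Since $s_0\ge h\ge L$, each weight is at most $1/(1000h)$, and $\sum_{j\ge1}q_j\le1/1000$. Also, a long edge $f$ of level $j$ satisfies
\begin{equation}\label{eq:level}
L/2000\le|f|q_j\le L/1000.
\end{equation}

For each vertex $v$ and each $j\in\{0,\dots,J\}$, take an independent random variable $Y_{v,j}$. It equals each $\gamma\in P_j$ with probability $p(\gamma)$, and it is {\em blank} with probability $1-q_j$. In particular $Y_{v,0}$ is never blank. The colour of $v$ is $Y_{v,j}$ for the largest $j$ such that $Y_{v,j}$ is not blank. We define two types of bad events.
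\begin{enumerate}
\renewcommand{\labelenumi}{\Roman{enumi}}
\item Let $f$ be a short edge and let $\varphi:f\to P_0\cup\dots\cup P_J$ have no unique colour. For $v\in f$, let $j(v)$ be the index of the palette containing $\varphi(v)$. The event $A_{f,\varphi}$ is that $Y_{v,j(v)}=\varphi(v)$ for all $v\in f$. It is determined by these $|f|$ variables.
\item Let $f$ be a long edge of level $j$. The event $B_f$ is that no colour of $P_j$ is unique on $f$. It is determined by the variables $Y_{v,i}$ with $v\in f$ and $i\ge j$.
\end{enumerate}
If a short edge $f$ ends up coloured according to a map $\varphi$ with no unique colour, then $A_{f,\varphi}$ occurs. (The converse may fail, since $A_{f,\varphi}$ ignores the draws from higher palettes. This is what keeps the dependence small.) So the colouring is conflict-free if no bad event occurs. We apply the General Local Lemma with the weights
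\[
x(A_{f,\varphi})=2^{|f|}\,\Pr(A_{f,\varphi})=2^{|f|}\prod_{v\in f}p(\varphi(v)),\qquad x(B_f)=\frac1{400\Delta R}.
\]

We first show that, for all $v$ and $j$,
\begin{equation}\label{eq:load}
\text{the Type~I events that involve $Y_{v,j}$ have total weight at most $q_j/400$.}
\end{equation}
Let $f$ be a short edge of size $a$ containing $v$, and let $u=\lceil a/2\rceil$. Then $t\le u\le h$ and $a\le2u$. By Lemma~\ref{lem:repeats} with $Q=P_j$, the events $A_{f,\varphi}$ that involve $Y_{v,j}$ have total weight at most
\[
2^aq_j\Big(\frac{16a}{1000h}\Big)^u\le q_j\Big(\frac{u}{4h}\Big)^u\le q_j\Big(\frac t{4h}\Big)^t\le\frac{q_j}{400\Delta}.
\]
The second inequality holds because $(u/(4h))^u$ is decreasing for $0<u\le h$, and the third because $h\ge100t\Delta^{1/t}$. Summing over the at most $\Delta$ edges at $v$ proves~\eqref{eq:load}. In particular, every bad event has weight at most $1/400$.

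Next we bound $\Pr(B_f)$ for a long edge $f$ of level $j$. Let $Z$ be the set of vertices of $f$ whose colour lies in $P_j$. Then $|Z|$ is binomial with mean $\mu=|f|q_j\prod_{i>j}(1-q_i)$. The product is at least $1/2$, so $L/4000\le\mu\le L/1000$ by~\eqref{eq:level}. By the Chernoff Bound with $\eta=1/2$, we have $L/8000\le|Z|\le3L/2000$ except with probability at most $2\exp(-L/48000)$. Condition on any such set $Z$. The colours on $Z$ are then independent and uniform in $P_j$. By Lemma~\ref{lem:repeats} with all weights equal to $1/L$, none of them is unique with probability at most
\[
(16|Z|/L)^{\lceil|Z|/2\rceil}\le e^{-|Z|}\le\exp(-L/8000).
\]
Altogether,
\begin{equation}\label{eq:long}
\Pr(B_f)\le3\exp(-L/48000).
\end{equation}

We can now check the condition of the General Local Lemma. Consider a Type~I event $A=A_{f,\varphi}$ with $|f|=a$. By~\eqref{eq:load}, the Type~I events that share a variable with $A$ have total weight at most $a/400$. At most $a\Delta$ Type~II events share a variable with $A$, and these also have total weight at most $a/400$. Hence
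\[
x(A)\prod_{B\sim A}(1-x(B))\ge2^a\,\Pr(A)\,e^{-a/100}\ge\Pr(A).
\]

Finally, consider a Type~II event $B_f$, where $f$ has level $j$. By~\eqref{eq:load} and~\eqref{eq:level}, the Type~I events that share a variable with $B_f$ have total weight at most
\[
|f|\sum_{i\ge j}\frac{q_i}{400}\le\frac{|f|q_j}{200}\le\frac{L}{2\cdot10^5}.
\]
At most $R\Delta$ Type~II events share a variable with $B_f$, and these have total weight at most $1/400$. By~\eqref{eq:long}, it is therefore enough that
\[
3\exp\Big(-\frac{L}{48000}\Big)\le\frac1{400\Delta R}\exp\Big(-\frac L{10^5}-\frac1{200}\Big).
\]
This holds because $1/48000>2/10^5$ and $\exp(L/10^5)\ge1300\Delta R>1200e^{1/200}\Delta R$. So with positive probability no bad event occurs, and the proof is complete.
\end{proof}

The same argument applies to {\em $\ell$-conflict-free} colourings, in which each edge must contain some colour at least once and at most $\ell$ times. A colouring of an $a$-set that fails this condition has $a>\ell$, and has at least $u=\max\{\ell,\lceil a/2\rceil\}$ repeats. With this value of $u$ in Lemma~\ref{lem:repeats}, the proof of Theorem~\ref{thm:degree} goes through with $t=\ell$ and $s=1$. Marking one vertex per edge in the proof of Theorem~\ref{thm:edges} then shows that $O(\ell m^{1/(\ell+1)}+\log^2m)$ colours suffice for every hypergraph with $m\ge3$ edges. For fixed $\ell$, this removes the logarithmic factor from the bound $O(m^{1/(\ell+1)}\log^{\ell/(\ell+1)}n)$ that Keller, Rok and Smorodinsky~\cite[Theorem~1.6]{KRS} proved for hypergraphs on $n$ vertices.

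\end{document}
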